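\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The 2D MHD equations with only magnetic diffusion]
{Global small solutions and Sobolev instability for the 2D MHD equations with only magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
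We study the inviscid resistive MHD equations in $\R^2$ near a uniform magnetic field. This equilibrium is known to be stable in $H^1$. We prove that it is nonlinearly unstable in $H^s$ for every $s>1$, which answers the Sobolev stability problem in the negative. We also construct global smooth solutions which converge to the equilibrium, for small data with one reflection symmetry and a spatial weight of order $\sigma>\frac12$. The exponent $\frac12$ is the threshold for stability in the symmetric class. Both results rest on a transfer of dissipation from the magnetic field to the velocity.
\end{abstract}
\maketitle

\section{Introduction and the main results}

The planar motion of an inviscid incompressible fluid with finite electrical conductivity is governed by the resistive magnetohydrodynamic (MHD) equations
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\pi=B\cdot\nabla B,\\
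&\partial_tB+u\cdot\nabla B-\eta\Delta B=B\cdot\nabla u,\\
&\dv u=\dv B=0.
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field, $\pi$ the total pressure and $\eta>0$ the resistivity. The vorticity and the current are $\omega=\curl u=\partial_1u_2-\partial_2u_1$ and $j=\curl B$. A fluid at rest in a nonzero uniform field is an equilibrium. After a rotation and a rescaling, the field is $e_1=(1,0)$ and $\eta=1$. The perturbation $U=(u,b)$, with $b=B-e_1$, then solves
\begin{equation}\label{m}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\pi=\partial_1b+b\cdot\nabla b,\\
&\partial_tb+u\cdot\nabla b-\Delta b=\partial_1u+b\cdot\nabla u,\\
&\dv u=\dv b=0,\qquad\qquad x\in\R^2,\quad t>0,\\
&U|_{t=0}=U_0=(u_0,b_0).
\end{aligned}\right.
\end{equation}

Solutions of \eqref{mhd} obey a global $H^1$ bound, see Lei and Zhou \cite{LZ} and Cao and Wu \cite{CW}. Cao, Wu and Yuan \cite{CWY} and Jiu and Zhao \cite{JZ} proved global regularity when $-\Delta$ is replaced by $(-\Delta)^\beta$ with $\beta>1$. For $\beta=1$ this is a well-known open problem, and several authors have studied small data on the torus. Wei and Zhang \cite{WZ} treated the case without background field. Zhou and Zhu \cite{ZZ} obtained global solutions near a uniform field under a reflection symmetry; see also Jiu, Xie and Yan \cite{JXY}. Fields satisfying a Diophantine condition were considered by Chen, Zhang and Zhou \cite{CZZ}, Zhai \cite{Zhai}, and Xie, Jiu and Liu \cite{XJL}. These works on the torus use inequalities of Poincar\'e type, which fail in $\R^2$.

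In the whole plane, Ji and Wu \cite{JW} proved stability and decay for the linearization of \eqref{m}, and nonlinear stability in $H^1$. Stability in higher norms has been obtained after adding some dissipation to the velocity equation, for example by Boardman, Lin and Wu \cite{BLW} and by Feng, Hafeez and Wu \cite{FHW}. Recently Wu, Yan, Zhu and Zhu \cite{WYZZ} proved $H^2$ stability when viscosity and resistivity both act only across the field. The opposite case to ours, with viscosity and no resistivity, is also stable \cite{LXZ,RWXZ}, and there smallness in $H^2$ is enough by a theorem of Ding, Pan and Zhu \cite{DPZ}. For \eqref{m} itself, Wu and Zhao \cite{WuZhao} showed mild ill-posedness for the vorticity in $L^\infty$, and Jiu and Xie \cite{JX} studied the non-uniform continuity of the solution map of \eqref{mhd}. These are short-time phenomena.

To our knowledge, two basic questions on \eqref{m} have remained open. Does the background field yield global smooth solutions in $\R^2$, as it does on the torus? Is it stable in $H^s(\R^2)$ for some $s>1$, in the sense that small data in $H^s$ give solutions which stay small in $H^s$?

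We approach these questions with an idea used by Zhai, Dan and Li \cite{ZDL} for the Oldroyd-B model without damping. They move dissipation from one unknown to the other through a combination in whose equation the diffusion cancels, and they treat the transport terms by commutator estimates. For \eqref{m} the corresponding combination is $\omega-b_2$. We measure decay at infinity by the norms
$$
\|f\|_{X^s_\sigma}\df\|\jb{x_1}^\sigma\jb{x_2}^\sigma f\|_{H^s(\R^2)},\qquad s,\sigma\ge0,
$$
so that $X^s_0=H^s$. We call $(u,b)$ \emph{symmetric} if
\begin{equation}\label{sym}
u_1,\ b_2\ \hbox{ are odd in }x_1,\qquad u_2,\ b_1\ \hbox{ are even in }x_1.
\end{equation}
This is the reflection symmetry of \cite{ZZ}. Our first result reads as follows.

\begin{theorem}\label{th1}
Let $\sigma>\frac12$, let $N$ be an integer, and let $u_0,b_0$ be divergence free with
$$
\e\df\|U_0\|_{H^N}+\|U_0\|_{X^0_\sigma}<\infty .
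$$
{\rm(i)} Put $\gamma=\frac1{100}\min\{\sigma-\frac12,1\}$ and assume $N\ge3+12/\gamma$. There are $c_0,C>0$, depending only on $\sigma$ and $N$, with the following property. If $U_0$ is symmetric and $\e\le c_0$, then \eqref{m} has a unique solution $U\in C([0,\infty);H^N)$, and for all $t\ge0$
\begin{gather}
\|U(t)\|_{H^N}^2+\int_0^t\big(\|\nabla b\|_{H^N}^2+\|\partial_1u\|_{H^{N-1}}^2\big)\,d\tau\le C\e^2,\label{bound}\\
\jb t^{\frac14}\|U(t)\|_{L^2}+\jb t^{\frac12}\|U(t)\|_{W^{1,\infty}}+\jb t\|(\partial_1u,\nabla b)(t)\|_{L^\infty}\le C\e\jb t^{-\gamma}.\label{decay}
\end{gather}
{\rm(ii)} Let $K\ge1$ and $N\ge3+96K$. If $0<\e\le c_0(\sigma,N,K)$, then, with no symmetry assumption, the solution exists and satisfies \eqref{bound} for $0\le t\le\e^{-K}$.
\end{theorem}

\begin{remark}
The energy method requires $\partial_1u\in L^1_t(L^\infty)$. For integrable data the linearized system gives only the rate $t^{-1}$, because of the averages $\int u_1\,dx_1$. These averages are not conserved by \eqref{m}, and the role of \eqref{sym} is to keep them equal to zero. We have not tried to optimize $\gamma$ or $N$.
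\end{remark}

\begin{remark}
By reflection, part {\rm(i)} gives global solutions in the half-plane $\{x_1>0\}$ with $u_1=b_2=\partial_1b_1=0$ on the wall, for all small smooth data compactly supported in the open half-plane.
\end{remark}

Our second result shows that the answer to the stability question is negative, even if the data have a weight of any order below $\frac12$. We write $T^*$ for the maximal existence time.

\begin{theorem}\label{th2}
{\rm(i)} Let $s>1$ and $0\le\sigma<\frac12$. For any $\e,M>0$ there are a divergence-free Schwartz field $u_0$ and a time $T<T^*$ such that the smooth solution of \eqref{m} with data $(u_0,0)$ satisfies
$$
\|u_0\|_{X^s_\sigma}\le\e,\qquad\|u(T)\|_{H^s}\ge M.
$$
If $s(1-2\sigma)>1$, the data can be chosen symmetric.

{\rm(ii)} Let $s>2$. The data for which $\sup_{t<T^*}\|U(t)\|_{H^s}=\infty$ form a dense $G_\delta$ subset of the space of divergence-free pairs in $H^s(\R^2)$. The same is true in the subspace of symmetric pairs.
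\end{theorem}

\begin{remark}
The range $s>1$ is sharp. Indeed, $\frac{d}{dt}\|U\|_{L^2}^2+2\|j\|_{L^2}^2=0$ and
$$
\frac{d}{dt}\|(\omega,j)\|_{L^2}^2+2\|\nabla j\|_{L^2}^2\le C\|\omega\|_{L^2}\|j\|_{L^2}\|\nabla j\|_{L^2},
$$
which give the known bound $\|U(t)\|_{H^1}\le\exp(C\|U_0\|_{L^2}^2)\|U_0\|_{H^1}$. The exponent $\frac12$ is sharp as well. Fix $\sigma\ne\frac12$ and let $N$ be large. By the two theorems, all small symmetric data in $X^N_\sigma$ stay small in $H^N$ if and only if $\sigma>\frac12$.
\end{remark}

\begin{remark}
The transferred dissipation damps a short wave with wave vector $\zeta$ at the rate $(B\cdot\zeta)^2/|\zeta|^2$. A shear flow parallel to $B$ stretches $\zeta$ and turns it away from $B$ so quickly that the total damping is finite. We prove Theorem \ref{th2} by showing that a long weak jet acts as such a shear for a long enough time. The short-wave method goes back to Friedlander and Vishik \cite{FV} and Lifschitz and Hameiri \cite{LH}. For the Euler equations, Koch \cite{Koch} derived instability in strong norms from stretching, and a category argument for generic growth can be found in \cite{DE}.
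\end{remark}

\begin{remark}
Theorem \ref{th2} does not assert blow-up in finite time. We also leave open the endpoint $\sigma=\frac12$, global existence for small data without symmetry, and stability with a loss of derivatives when $\sigma<\frac12$.
\end{remark}

\noindent\textbf{Notations.} We put $\jb z=(1+z^2)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\|\nabla^kf\|_{L^2}^2=\sum_{|\alpha|=k}\|\partial^\alpha f\|_{L^2}^2$. The Leray projection is $\p$, and $(f\,|\,g)$ is the $L^2$ inner product. In a mixed norm such as $L^2_{x_1}L^\infty_{x_2}$, the norm on the right is taken first, and $L^p_t(Y)$ stands for $L^p(0,t;Y)$. The sign $\lesssim$ means an inequality up to a constant factor. We often use that
\begin{equation}\label{divfree}
|\nabla v_2|=|\partial_1v|,\qquad|\hat v_2(\xi)|=\frac{|\xi_1|}{|\xi|}|\hat v(\xi)|\qquad\hbox{if }\dv v=0.
\end{equation}

\section{Preliminaries}

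The local theory of \eqref{m} is classical. It follows from the energy method for the Euler equations \cite[Chapter 3]{MB} and the commutator estimate of \cite{KP}, since the linear terms are skew-symmetric or dissipative.

\begin{lemma}\label{local}
Let $s>2$ and let $U_0\in H^s$ be divergence free. Then \eqref{m} has a maximal solution $U\in C([0,T^*);H^s)$ with $\nabla b\in L^2_{\rm loc}([0,T^*);H^s)$. Solutions are unique in $L^\infty(0,T;H^s)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla U\|_{L^\infty}dt=\infty$.
\end{lemma}

In particular $T^*$ does not depend on $s$, and \eqref{sym} is preserved in time. We also need a standard fact on oscillating functions.

\begin{lemma}\label{osc}
Let $A\in C_c^\infty(\R^2)$ and $\mu>0$, and let $\Phi$ be real and smooth with $\mu/2\le|\nabla\Phi|\le2\mu$ on $\supp A$. For every $s\in\R$,
$$
\limsup_{\la\to\infty}\la^{-s}\|Ae^{i\la\Phi}\|_{H^s}\le C_s\,\mu^s\|A\|_{L^2}.
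$$
If $A$ and $\Phi$ depend smoothly on $t\in[0,T]$ and the assumption holds on the compact space-time support of $A$ with $\mu$ between two positive constants, then $\|Ae^{i\la\Phi}\|_{H^s}=O(\la^s)$ uniformly in $t$.
\end{lemma}

\begin{proof}
For $s=2k$ with $k\in\mathbb N$, apply $(1-\Delta)^k$ and keep the leading power of $\la$. For $s=-2k$, write
$$
Ae^{i\la\Phi}=(1-\Delta)^k\big((\la|\nabla\Phi|)^{-2k}Ae^{i\la\Phi}\big)+\la^{-1}A_\la e^{i\la\Phi},
$$
where $A_\la$ is supported in $\supp A$ and bounded in $C^\infty$. Using this identity $2k+1$ times, we get
$\|Ae^{i\la\Phi}\|_{H^{-2k}}\le\la^{-2k}\||\nabla\Phi|^{-2k}A\|_{L^2}+O(\la^{-2k-1})$.
Interpolation gives the other values of $s$. All remainders depend only on the support, on finitely many derivatives of $A$ and $\Phi$, and on a lower bound for $|\nabla\Phi|$.
\end{proof}

Let $S(t)$ be the solution operator of the linearization of \eqref{m}. It acts on $(\hat u,\hat b)$ through the matrix
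$$
\big(S_{kl}(t,\xi)\big)_{k,l=1,2}=\exp\left[t\begin{pmatrix}0&i\xi_1\\ i\xi_1&-|\xi|^2\end{pmatrix}\right],
$$
whose operator norm is at most $1$. We set
$$
r\df\min\Big\{|\xi|,\frac{|\xi_1|}{|\xi|}\Big\}\le1,\qquad\kappa\df\frac r{|\xi|}=\min\Big\{1,\frac{|\xi_1|}{|\xi|^2}\Big\}.
$$

\begin{lemma}\label{symbol}
For $t\ge0$ and $\xi_1\ne0$ we have $|S_{11}-1|\le t\xi_1^2/|\xi|^2$ and
$$
|S_{11}|\lesssim e^{-r^2t/10},\qquad|S_{12}|=|S_{21}|\lesssim\kappa e^{-r^2t/10},\qquad|S_{22}|\lesssim e^{-|\xi|^2t}+\kappa^2e^{-r^2t/10}.
$$
\end{lemma}

\begin{proof}
Let $y'=i\xi_1z$ and $z'=i\xi_1y-|\xi|^2z$, and put
$$
\mathcal L=|y|^2+|z|^2-\frac{r^2}{2\xi_1^2}\,\mathrm{Re}\,(z\,\overline{i\xi_1y}).
$$
As $r^2\le|\xi_1|$, the ratio $\mathcal L/(|y|^2+|z|^2)$ lies in $[\frac34,\frac54]$. From $r|\xi|\le|\xi_1|$ and $r\le|\xi|$ we obtain
$$
\mathcal L'\le-2|\xi|^2|z|^2-\frac{r^2}2|y|^2+\frac{r^2}2|z|^2+\frac{r|\xi|}2|y||z|\le-\frac{r^2}4(|y|^2+|z|^2)\le-\frac{r^2}5\mathcal L.
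$$
So every entry is $O(e^{-r^2t/10})$, which proves the displayed bounds when $\kappa=1$. When $\kappa<1$ they follow from $r\le|\xi|$ and
\begin{align*}
S_{12}(t)=S_{21}(t)&=i\xi_1\int_0^te^{-|\xi|^2(t-\tau)}S_{11}(\tau)\,d\tau,\\
S_{22}(t)&=e^{-|\xi|^2t}+i\xi_1\int_0^te^{-|\xi|^2(t-\tau)}S_{12}(\tau)\,d\tau.
\end{align*}
The first formula and $|S_{11}|\le1$ also give $|\partial_tS_{11}|=|\xi_1S_{21}|\le\xi_1^2/|\xi|^2$.
\end{proof}

For a pair of vector fields $V=(v,h)$ we introduce four seminorms:
\begin{align*}
[V]_1&\df\|V\|_{L^2},&[V]_3&\df\|(\partial_1v,\nabla h)\|_{L^2}+\|(v_2,h_2)\|_{L^2_{x_1}L^\infty_{x_2}},\\
[V]_2&\df\|V\|_{W^{1,\infty}}+\|h\|_{L^2},&[V]_4&\df\|(\partial_1v,\nabla h)\|_{L^\infty}.
\end{align*}
Each of them is bounded by $C\|V\|_{H^3}$. We denote by $\Pi_R$ the Fourier projection on $\{|\xi|\le R\}$.

\begin{lemma}\label{linear}
Let $0\le\delta\le\frac12$, $R\ge1$ and $D>0$. Let $f,g\in L^2$ be divergence free and assume that, for $|\xi|\le R$,
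\begin{equation}\label{hyp}
|\hat f|\le|\xi_1|^\delta\Theta,\qquad|\hat g|\le|\xi|^\delta\Theta,\qquad\Theta(\xi)=D+|\xi|^{\frac12}m(\xi_2),
\end{equation}
where $m\ge0$ and $\|m\|_{L^2(\R)}\le D$. Then
$$
[\Pi_RS(t)(f,g)]_k\le CR^5D\jb t^{-\frac k4-\frac\delta2},\qquad k=1,2,3,4,
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Write $V=(v,h)=\Pi_RS(t)(f,g)$. For $|\xi|\le R$ we have $|\xi_1|\le Rr$ and $\kappa|\xi|^\delta\le r^\delta$. Hence Lemma \ref{symbol} yields
$$
|\hat v|\lesssim R^\delta r^\delta e^{-r^2t/10}\Theta,\qquad
|\hat h|\lesssim\big(\kappa R^\delta r^\delta e^{-r^2t/10}+|\xi|^\delta e^{-|\xi|^2t}\big)\Theta.
$$
Put $P=\exp(-\xi_1^2\jb t/(40R^2))$ and $Q=\exp(-|\xi|^2\jb t/(40R^2))\le P$. For $0\le\beta\le\frac32$,
$$
r^\beta e^{-r^2t/10}\lesssim\jb t^{-\frac\beta2}e^{-r^2\jb t/40}\le\jb t^{-\frac\beta2}P,\qquad
|\xi|^\beta e^{-|\xi|^2t}\lesssim R^\beta\jb t^{-\frac\beta2}Q.
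$$
With $Z=R^{3/2}\jb t^{-\delta/2}$ and $|\xi|\kappa=r$, we conclude that
\begin{gather}
|\hat V|\lesssim ZP\Theta,\qquad|\xi_1||\hat v|+|\xi||\hat h|\lesssim Z\jb t^{-\frac12}P\Theta,\label{l1}\\
|(\hat v_2,\hat h_2)|\lesssim Z\big(\jb t^{-\frac12}P+Q\big)\Theta.\label{l2}
\end{gather}
In \eqref{l2} we used \eqref{divfree} and separated the cases $r=|\xi_1|/|\xi|$ and $r=|\xi|$.

On the ball $|\xi|\le R$ we have $\Theta\le D+R^{1/2}m$, and therefore
$$
\|P\Theta\|_{L^2}+\|P\Theta\|_{L^1_{\xi_2}L^2_{\xi_1}}\lesssim R^2D\jb t^{-\frac14},\qquad\|P\Theta\|_{L^1}\lesssim R^2D\jb t^{-\frac12}.
$$
Since $|\xi|^{1/2}Q\lesssim R^{1/2}\jb t^{-1/4}Q^{1/2}$, the Cauchy--Schwarz inequality in $\xi_2$ gives
$$
\|Q\Theta\|_{L^1_{\xi_2}L^2_{\xi_1}}\lesssim R^2D\jb t^{-\frac34}.
$$
Moreover $\|\varphi\|_{L^2_{x_1}L^\infty_{x_2}}\lesssim\|\hat\varphi\|_{L^1_{\xi_2}L^2_{\xi_1}}$ by the inequalities of Minkowski and Plancherel. These bounds and \eqref{l1}--\eqref{l2} control every term of the four seminorms except $\|h\|_{L^2}$. For that term, \eqref{l1} implies
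$$
|\hat h|\lesssim ZP\Theta\min\big\{1,\jb t^{-\frac12}|\xi|^{-1}\big\}
\le ZP\Big(D\min\big\{1,\jb t^{-\frac12}|\xi_2|^{-1}\big\}+\jb t^{-\frac14}m\Big).
$$
The last bracket is $O(D\jb t^{-1/4})$ in $L^2_{\xi_2}$, and $\|P\|_{L^2_{\xi_1}}\lesssim R^{1/2}\jb t^{-1/4}$.
\end{proof}

We end this section with a commutator estimate in which every term contains a derivative along the background field. Recall Moser's inequality
\begin{equation}\label{moser}
\|\partial^\alpha f\,\partial^\beta g\|_{L^2}\lesssim\|f\|_{L^\infty}\|\nabla^kg\|_{L^2}+\|g\|_{L^\infty}\|\nabla^kf\|_{L^2},\qquad|\alpha|+|\beta|=k.
\end{equation}

\begin{lemma}\label{comm}
Let $|\alpha|=k\ge1$ and $\dv v=0$. Then
$$
\|[\partial^\alpha,v\cdot\nabla]z\|_{L^2}\lesssim\|\partial_1(v,z)\|_{L^\infty}\|\nabla^k(v,z)\|_{L^2}+\|\nabla(v,z)\|_{L^\infty}\|\nabla^{k-1}\partial_1(v,z)\|_{L^2}.
$$
\end{lemma}

\begin{proof}
The commutator is a linear combination of the products
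$$
\partial^\beta\partial_lv_1\,\partial^{\beta'}\partial_1z\quad\hbox{and}\quad\partial^\beta\partial_lv_2\,\partial^{\beta'}\partial_2z,\qquad l=1,2,\quad|\beta|+|\beta'|=k-1.
$$
Up to a sign, $\partial_lv_2$ is a component of $\partial_1v$. It remains to apply \eqref{moser} to each product.
\end{proof}

\section{The proof of Theorem \ref{th1}}

We start with part (i). Let $U$ be the maximal solution, which is symmetric. For $t<T^*$ we set $\E(t)\df\E_1(t)+\E_2(t)$, where
\begin{align*}
\E_1(t)&\df\|U\|_{L^\infty_t(H^N)}+\|\nabla b\|_{L^2_t(H^N)}+\|\nabla^{N-1}\partial_1u\|_{L^2_t(L^2)},\\
\E_2(t)&\df\sup_{0\le\tau\le t}\Big(\sum_{k=1}^3\jb\tau^{\frac k4+10\gamma}[U(\tau)]_k+\jb\tau^{1+\gamma}[U(\tau)]_4\Big).
\end{align*}
Coupling a bounded high norm with decaying low norms in this way is the two-tier method, see for instance \cite{GT}. In the next two subsections we assume $\e\le1$ and $\E(t)\le1$.

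\subsection{The estimates of $\E_1(t)$}

Put
$$
\mathcal D\df\|\nabla b\|_{H^N}+\|\partial_1u\|_{H^{N-1}},\qquad
\mathcal R\df[U]_4\|U\|_{H^N}+[U]_2\,\mathcal D.
$$
As $\|\partial_1u\|_{L^2}\le[U]_3$, interpolation gives $\|\mathcal D\|_{L^2(0,t)}\lesssim\E(t)$. The norms of $[U]_4$ in $L^1(0,t)$ and of $[U]_2$ in $L^2(0,t)$ are $O(\E_2(t))$. Consequently
\begin{equation}\label{R}
\int_0^t\mathcal R\,\|U\|_{H^N}\,d\tau\lesssim\E(t)^3.
\end{equation}

The energy identities below are justified by the usual mollification. Apply $\partial^\alpha$ with $|\alpha|\le N$ to \eqref{m} and multiply by $\partial^\alpha U$. The pressure and the transport terms drop out, and
$$
(B\cdot\nabla\partial^\alpha b\,|\,\partial^\alpha u)+(B\cdot\nabla\partial^\alpha u\,|\,\partial^\alpha b)=0.
$$
Only the commutators $[\partial^\alpha,v\cdot\nabla]z$ with $v,z\in\{u,b\}$ remain. They are $O(\mathcal R)$ in $L^2$ by Lemma \ref{comm}, so \eqref{R} gives
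\begin{equation}\label{e1}
\|U\|_{L^\infty_t(H^N)}^2+\|\nabla b\|_{L^2_t(H^N)}^2\lesssim\e^2+\E(t)^3.
\end{equation}

This estimate contains no dissipation for $u$. To find it, we compare the equations
\begin{align*}
\partial_t\omega+u\cdot\nabla\omega&=\partial_1j+b\cdot\nabla j,\\
\partial_tb_2+u\cdot\nabla b_2&=\Delta b_2+\partial_1u_2+b\cdot\nabla u_2.
\end{align*}
Because $\partial_1j=\Delta b_2$, the second order terms cancel in the equation for $\Gamma\df\omega-b_2$:
\begin{equation}\label{Gamma}
\partial_t\Gamma+u\cdot\nabla\Gamma+\partial_1u_2=\dv(jb)-b\cdot\nabla u_2.
\end{equation}
Thus $\Gamma$ plays the role of the auxiliary unknown of \cite{ZDL}. Combined unknowns of this kind appear earlier in \cite{HKR,ER}.

Let $|\beta|=N-1$. Integration by parts and $\dv u=0$ show that
$$
(\partial^\beta\partial_1u_2\,|\,\partial^\beta\Gamma)=\|\partial^\beta\partial_1u\|_{L^2}^2-(\partial^\beta\partial_1u_2\,|\,\partial^\beta b_2)
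\ge\frac12\|\partial^\beta\partial_1u\|_{L^2}^2-\frac12\|\partial^\beta b\|_{L^2}^2.
$$
Since $u\cdot\nabla\omega=\curl(u\cdot\nabla u)$, we have
$$
[\partial^\beta,u\cdot\nabla]\Gamma=[\partial^\beta\partial_1,u\cdot\nabla]u_2-[\partial^\beta\partial_2,u\cdot\nabla]u_1-[\partial^\beta,u\cdot\nabla]b_2,
$$
which is $O(\mathcal R)$ in $L^2$ by Lemma \ref{comm}. By \eqref{moser} and \eqref{divfree},
$$
\|\nabla^N(jb)\|_{L^2}+\|\nabla^{N-1}(b\cdot\nabla u_2)\|_{L^2}\lesssim\|b\|_{L^\infty}\mathcal D+[U]_4\|b\|_{H^N}\lesssim\mathcal R.
$$
The energy estimate for \eqref{Gamma} therefore reads
$$
\frac d{dt}\|\nabla^{N-1}\Gamma\|_{L^2}^2+\|\nabla^{N-1}\partial_1u\|_{L^2}^2\le\|\nabla^{N-1}b\|_{L^2}^2+C\mathcal R\|U\|_{H^N}.
$$
We integrate in time and use \eqref{R} and \eqref{e1} to arrive at
\begin{equation}\label{energy1}
\E_1(t)^2\lesssim\e^2+\E(t)^3.
\end{equation}

\subsection{The estimates of $\E_2(t)$}

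We shall apply Lemma \ref{linear} with $\delta=24\gamma$. Note that $\delta<\min\{\sigma-\frac12,\frac12\}$. The symmetry produces the factor $|\xi_1|^\delta$ in \eqref{hyp} at the cost of a weight $|x_1|^\delta$, so we first estimate how fast the solution spreads.

The local energy identity for \eqref{m} is
$$
\partial_t\frac{|U|^2}2+\dv\Big(\frac{|U|^2}2u+\pi u-(u\cdot b)B\Big)+|\nabla b|^2=\Delta\frac{|b|^2}2,
$$
and $\|\pi\|_{L^2}\lesssim\|U\|_{L^\infty}\|U\|_{L^2}$. Multiply by the bounded weight $n\tanh(\jb{x_1}/n)$, whose first two derivatives are bounded uniformly in $n\ge1$, and let $n\to\infty$. Since $20\gamma<\frac14$, this gives
\begin{align*}
\int\jb{x_1}|U(t)|^2dx&\lesssim\e^2+\int_0^t\big(\|U\|_{L^2}\|b\|_{L^2}+\|U\|_{L^\infty}\|U\|_{L^2}^2\big)d\tau\\
&\lesssim(\e+\E_2(t))^2\jb t^{\frac14-20\gamma}.
\end{align*}
By H\"older's inequality and $\frac34\delta=18\gamma$,
\begin{equation}\label{weight}
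\|\jb{x_1}^\delta U(t)\|_{L^2}\le\Big(\int\jb{x_1}|U|^2dx\Big)^\delta\|U\|_{L^2}^{1-2\delta}\lesssim(\e+\E_2(t))\jb t^{-\frac14+8\gamma}.
\end{equation}

Now write
\begin{equation}\label{duhamel}
U(t)=S(t)U_0+\int_0^tS(t-\tau)(f,g)(\tau)\,d\tau,
\end{equation}
with $f=\p(b\cdot\nabla b-u\cdot\nabla u)$ and $g=b\cdot\nabla u-u\cdot\nabla b$.

We first check \eqref{hyp} for the data. As $\sigma-\delta>\frac12$, we have $\|\jb{x_1}^\delta\jb{x_2}^\delta U_0\|_{L^1}\lesssim\e$. Thus $\hat U_0$ is H\"older continuous of order $\delta$, with norm $O(\e)$. Incompressibility forces $\hat b_0(0)=0$ and $\hat u_{0,2}(0,\xi_2)=0$, while \eqref{sym} gives $\hat u_{0,1}(0,\xi_2)=0$. Hence $|\hat u_0|\lesssim\e|\xi_1|^\delta$ and $|\hat b_0|\lesssim\e|\xi|^\delta$, which is \eqref{hyp} with $D=C\e$ and $m=0$.

For the nonlinear terms, we discard the gradient of $b_2^2-u_2^2$ and find
$$
f=\p(F+\partial_2H,\ \partial_1H),\qquad g=\nabla^\perp J,
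$$
where
$$
F=\partial_1(b_1^2-b_2^2-u_1^2+u_2^2),\qquad H=b_1b_2-u_1u_2,\qquad J=u_2b_1-u_1b_2.
$$
Each term of $F$ contains a factor $\partial_1U$, and each term of $H$ and $J$ contains $u_2$ or $b_2$. Therefore
\begin{equation}\label{FHJ}
\|\jb{x_1}^\delta F\|_{L^1}+\|\jb{x_1}^\delta(H,J)\|_{L^1_{x_1}L^2_{x_2}}\lesssim\|\jb{x_1}^\delta U\|_{L^2}[U]_3.
\end{equation}
Let $\mathcal F_2$ be the Fourier transform in $x_2$ and put
$$
m_0(\xi_2)=\int_\R\jb{x_1}^\delta|\mathcal F_2(H,J)(x_1,\xi_2)|\,dx_1.
$$
By Minkowski's inequality, $\|m_0\|_{L^2}$ is also bounded by the right side of \eqref{FHJ}. The functions $F$ and $H$ are odd in $x_1$, and $|e^{-ix_1\xi_1}-1|\le2|x_1\xi_1|^\delta$. It follows that
$$
|\hat f|\lesssim|\xi_1|^\delta\big(\|\jb{x_1}^\delta F\|_{L^1}+|\xi|\,m_0(\xi_2)\big),\qquad|\hat g|\lesssim|\xi|\,m_0(\xi_2).
$$
For $|\xi|\le R$, both $|\xi|$ and $|\xi|^{1-\delta}$ are at most $R^{1/2}|\xi|^{1/2}$. So for $\tau\le t$ the pair $(f,g)(\tau)$ satisfies \eqref{hyp} with
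\begin{equation}\label{source}
D=CR\|\jb{x_1}^\delta U(\tau)\|_{L^2}[U(\tau)]_3\lesssim R\,(\e+\E(t)^2)\jb\tau^{-1-2\gamma},
\end{equation}
where we used \eqref{weight}.

Fix $t$ and take $R=\jb t^{\gamma/6}$. Lemma \ref{linear} and \eqref{duhamel} give
\begin{align*}
[\Pi_RU(t)]_k&\lesssim\jb t^\gamma(\e+\E(t)^2)\Big(\jb t^{-\frac k4-12\gamma}+\int_0^t\jb{t-\tau}^{-\frac k4-12\gamma}\jb\tau^{-1-2\gamma}d\tau\Big)\\
&\lesssim(\e+\E(t)^2)\jb t^{-\min\{\frac k4+11\gamma,\ 1+\gamma\}}.
\end{align*}
The minimum equals $\frac k4+11\gamma$ for $k\le3$, and $1+\gamma$ for $k=4$. For the high frequencies, $N\ge3+12/\gamma$ implies
\begin{equation}\label{high}
[(1-\Pi_R)U(t)]_k\lesssim R^{3-N}\|U(t)\|_{H^N}\le\jb t^{-2}\E_1(t).
\end{equation}
The same bounds hold at all earlier times, so
\begin{equation}\label{energy2}
\E_2(t)\lesssim\e+\E_1(t)+\E(t)^2.
\end{equation}

\subsection{Proof of Theorem \ref{th1}}

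By \eqref{energy1} and \eqref{energy2}, there is a constant $C_1$ such that $\E(0)\le C_1\e$ and
$$
\E(t)\le C_1\e+C_1\E(t)^{3/2}\qquad\hbox{whenever }\E(t)\le1.
$$
The function $\E$ is continuous. Hence, if $c_0$ is small, $\E(t)\le2C_1\e$ on $[0,T^*)$. Lemma \ref{local} now gives $T^*=\infty$. The bound on $\E$ contains \eqref{decay}, and it implies \eqref{bound} because $\|\mathcal D\|_{L^2(0,t)}\lesssim\E(t)$. This proves (i).

For (ii) we take $\gamma=1/(8K)$ and $\delta=0$, and we redefine
$$
\E_2(t)=\sup_{0\le\tau\le t}\sum_{k=1}^4\jb\tau^{\frac k4}[U(\tau)]_k.
$$
Let $t\le\e^{-K}$ and $\Lambda=\log(2+\e^{-K})$. The right side of \eqref{R} acquires a factor $\Lambda$. When $\delta=0$, the verification of \eqref{hyp} uses neither the symmetry nor \eqref{weight}, and \eqref{source} becomes $D\lesssim R\,\E(t)^2\jb\tau^{-1}$. The time convolution then costs a factor $\Lambda$. We keep $R=\jb t^{\gamma/6}$, so that $R^6\lesssim\e^{-1/8}$ and \eqref{high} is unchanged. Thus
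$$
\E_1^2\lesssim\e^2+\Lambda\E^3,\qquad\E_2\lesssim\E_1+\e^{-\frac18}(\e+\Lambda\E^2).
$$
If $\e$ is small and $\E\le\e^{3/4}$, these inequalities give $\E_1\lesssim\e$ and $\E\lesssim\e^{7/8}$. A continuity argument and Lemma \ref{local} finish the proof. \qed

\section{The proof of Theorem \ref{th2}}

We first compute the transferred dissipation for a short wave carried by an arbitrary smooth solution. We then construct small solutions for which it fails to compensate the stretching.

\subsection{The growth of short waves}

Let $\bar U=(\bar u,\bar b)$ be a solution of \eqref{m} which belongs to $C([0,T];H^k)$ for every $k$, and put $\bar B=e_1+\bar b$. A \emph{ray} of $\bar U$ is a solution of
\begin{equation}\label{ray}
\dot x=\bar u(t,x),\qquad\dot\zeta_l=-\partial_l\bar u(t,x)\cdot\zeta\quad(l=1,2),\qquad\zeta(0)\ne0.
\end{equation}
Its total damping and its gain are
$$
I\df\int_0^T\frac{(\bar B(t,x(t))\cdot\zeta(t))^2}{|\zeta(t)|^2}\,dt,\qquad
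\mathcal G\df\frac{e^{-I}}{\jb{x_1(0)}^\sigma\jb{x_2(0)}^\sigma}\Big(\frac{|\zeta(T)|}{|\zeta(0)|}\Big)^{s-1}.
$$

\begin{proposition}\label{wave}
Let $s>1$ and $\sigma\ge0$. There is $c=c(s,\sigma)>0$ such that the following holds for every $\bar U$ as above, every ray and every $\e>0$. One can find a divergence-free $v_0\in C_c^\infty$ with $\|v_0\|_{X^s_\sigma}\le\e$ such that the solution with data $\bar U(0)+(v_0,0)$ exists on $[0,T]$ and
$$
\|u(T)\|_{H^s}\ge c\,\e\,\mathcal G.
$$
If $\bar U$ is symmetric and $x_1(0)\ne0$, then $(v_0,0)$ can be taken symmetric.
\end{proposition}

\begin{proof}
\emph{Step 1. The data.} We may assume $|\zeta(0)|=1$. Take a disc of radius at most $1$ centered at $x(0)$. Choose real functions $A_0,\Phi_0\in C_c^\infty$ such that $A_0\not\equiv0$ is supported in the disc and $\Phi_0(x)=\zeta(0)\cdot x$ near the disc. In the symmetric case we take both functions supported on one side of $\{x_1=0\}$, and then replace $A_0$ by its odd extension and $\Phi_0$ by its even extension. With $\bar D=\partial_t+\bar u\cdot\nabla$, solve
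\begin{equation}\label{amp}
\bar D\Phi=0,\qquad\bar DA=-\frac{(\bar B\cdot\nabla\Phi)^2}{|\nabla\Phi|^2}A,\qquad(\Phi,A)|_{t=0}=(\Phi_0,A_0).
\end{equation}
Along each particle path $\nabla\Phi$ satisfies the linear equation in \eqref{ray}. So it does not vanish on the image of $\supp A_0$ under the flow, and $A$, extended by zero, is smooth. The flow preserves area. By continuity, and by reflection in the symmetric case, a small enough disc ensures that
\begin{equation}\label{AT}
\tfrac12|\zeta(T)|\le|\nabla\Phi(T)|\le2|\zeta(T)|\ \hbox{ on }\supp A(T),\qquad\|A(T)\|_{L^2}\ge\tfrac12e^{-I}\|A_0\|_{L^2}.
\end{equation}
For large $\la$ we put
$$
v_0=-\la^{-1-s}\nabla^\perp(A_0\cos\la\Phi_0),
$$
and we normalize $\|A_0\|_{L^2}=c_1\e\jb{x_1(0)}^{-\sigma}\jb{x_2(0)}^{-\sigma}$. If $c_1=c_1(s,\sigma)$ is small, Lemma \ref{osc} shows that $\|v_0\|_{X^s_\sigma}\le\e$ for all large $\la$. In Steps 2 and 3, constants may depend on everything except $\la$.

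\emph{Step 2. Existence up to time $T$.} The difference $W=(v,h)=U-\bar U$ solves
\begin{equation}\label{W}
\left\{\begin{aligned}
&\partial_tv+u\cdot\nabla v+\nabla(\pi-\bar\pi)=B\cdot\nabla h+h\cdot\nabla\bar b-v\cdot\nabla\bar u,\\
&\partial_th+u\cdot\nabla h-\Delta h=B\cdot\nabla v+h\cdot\nabla\bar u-v\cdot\nabla\bar b.
\end{aligned}\right.
\end{equation}
Initially $\|W\|_{W^{1,\infty}}\lesssim\la^{1-s}$. We work on the largest interval starting at $0$ and contained in $[0,T]\cap[0,T^*)$ on which $\|W\|_{W^{1,\infty}}\le1$. There the energy method and \eqref{moser} give $\frac d{dt}\|W\|_{H^k}^2\lesssim\|W\|_{H^k}^2$, so that
\begin{equation}\label{Hk}
\|W\|_{H^k}\lesssim\la^{k-s},\qquad k=0,1,2,\dots
\end{equation}

Fix $p>2$ with $4/p<s-1$. The second equation of \eqref{W} shows that $\|(\partial_t-\Delta)h\|_{L^p}\lesssim\|W\|_{W^{1,p}}$, and $h(0)=0$. Maximal regularity for the heat equation \cite[Chapter IV]{LSU} and the bound $\|\nabla e^{t\Delta}\|_{L^p\to L^p}\lesssim t^{-1/2}$ give
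$$
\|\nabla^2h\|_{L^p_t(L^p)}+\|h(t)\|_{W^{1,p}}\lesssim\|(\partial_t-\Delta)h\|_{L^p_t(L^p)}\lesssim\|W\|_{L^p_t(W^{1,p})}.
$$
Put $\varpi=\curl v$ and $\iota=\curl h$. Then
\begin{equation}\label{varpi}
\partial_t\varpi+u\cdot\nabla\varpi=B\cdot\nabla\iota+h\cdot\nabla\bar j-v\cdot\nabla\bar\omega,
\end{equation}
whence $\|\varpi(t)\|_{L^p}\lesssim\la^{1-s}+\|W\|_{L^p_t(W^{1,p})}$. Since $\|v\|_{W^{1,p}}\lesssim\|v\|_{L^2}+\|\varpi\|_{L^p}$, Gronwall's lemma applied to $\|W\|_{W^{1,p}}^p$ yields $\|W\|_{W^{1,p}}\lesssim\la^{1-s}$. In particular $\|W\|_{L^\infty}\to0$ as $\la\to\infty$.

Now split $W$ smoothly at the frequency $\mu=\la^{1+1/p}$, and use Bernstein's inequality and \eqref{Hk} with $k\ge p+3$. For $l=1,2$ we obtain
\begin{equation}\label{lip}
\|\nabla^lW\|_{L^\infty}\lesssim\mu^{l-1+\frac2p}\la^{1-s}+\mu^{l+1-k}\la^{k-s}\lesssim\la^{l-s+\frac4p}=o(\la^{l-1}).
\end{equation}
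Hence $\|W\|_{W^{1,\infty}}\le\frac12$ for large $\la$. By continuity and Lemma \ref{local}, we have $T<T^*$, and \eqref{Hk} and \eqref{lip} hold on $[0,T]$.

\emph{Step 3. The leading term of the vorticity.} We claim that
\begin{equation}\label{lin}
\bar D\varpi-\bar B\cdot\nabla\iota=f_1,\qquad\bar D\iota-\Delta\iota-\bar B\cdot\nabla\varpi=f_2,
\end{equation}
where, uniformly on $[0,T]$,
\begin{equation}\label{err}
\|f_1\|_{L^2}+\|f_2\|_{H^{-1}}=o(\la^{1-s}).
\end{equation}
By \eqref{varpi}, $f_1=h\cdot\nabla j-v\cdot\nabla\omega$. Thus $\|f_1\|_{L^2}\lesssim\|W\|_{L^2}(1+\|\nabla^2W\|_{L^\infty})=o(\la^{1-s})$. For $f_2$ we take the curl of
$$
\bar Dh-\Delta h-\bar B\cdot\nabla v=h\cdot\nabla u-v\cdot\nabla b
$$
and use the identity
$$
\curl(z\cdot\nabla y)=z\cdot\nabla\curl y+\dv(y_2\partial_1z-y_1\partial_2z),\qquad\dv z=0.
$$
This gives $\|f_2\|_{H^{-1}}\lesssim\|W\|_{L^2}\lesssim\la^{-s}$, and the claim follows.

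The pair
$$
\varpi^\la=\la^{1-s}A\cos\la\Phi,\qquad\iota^\la=-\la^{-s}\frac{\bar B\cdot\nabla\Phi}{|\nabla\Phi|^2}A\sin\la\Phi
$$
also solves a system of the form \eqref{lin}--\eqref{err}. In the first equation, the terms of order $\la^{1-s}$ cancel by \eqref{amp}. In the second, the terms of order $\la^{2-s}$ cancel by the choice of $\iota^\la$. The terms of order $\la^{1-s}$ there are smooth multiples of $e^{\pm i\la\Phi}$ supported in $\supp A$, so they are $O(\la^{-s})$ in $H^{-1}$ by the proof of Lemma \ref{osc}. All other terms are $O(\la^{-s})$ in $L^2$.

Therefore $(d_1,d_2)=(\varpi-\varpi^\la,\iota-\iota^\la)$ solves \eqref{lin} with right sides $\tilde f_1,\tilde f_2$ satisfying \eqref{err}. Its initial value is $O(\la^{-s})$ in $L^2$, because $|\nabla\Phi_0|=1$ on $\supp A_0$. Since $\bar u$ and $\bar B$ are divergence free,
$$
\frac12\frac d{dt}\|(d_1,d_2)\|_{L^2}^2+\|\nabla d_2\|_{L^2}^2\le\|\tilde f_1\|_{L^2}\|d_1\|_{L^2}+\|\tilde f_2\|_{H^{-1}}\|d_2\|_{H^1}.
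$$
It follows that $\|\varpi(T)-\varpi^\la(T)\|_{L^2}=o(\la^{1-s})$.

\emph{Step 4. The lower bound.} Let $\varphi_\la=A(T)\cos\la\Phi(T)$. Non-stationary phase shows that $\|\varphi_\la\|_{L^2}^2\to\frac12\|A(T)\|_{L^2}^2$ and that $(\bar\omega(T)\,|\,\varphi_\la)$ decays faster than any power of $\la$. So
$$
\|\omega(T)\|_{H^{s-1}}\|\varphi_\la\|_{H^{1-s}}\ge(\omega(T)\,|\,\varphi_\la)=\la^{1-s}\big(\tfrac12\|A(T)\|_{L^2}^2+o(1)\big).
$$
Lemma \ref{osc} and \eqref{AT} now imply
$$
\liminf_{\la\to\infty}\|\omega(T)\|_{H^{s-1}}\ge c_s|\zeta(T)|^{s-1}e^{-I}\|A_0\|_{L^2}=c_sc_1\e\,\mathcal G,
$$
where $c_s>0$ depends only on $s$. We conclude by fixing $\la$ large.
\end{proof}

\subsection{The construction of a long jet}

Fix real Schwartz functions $\chi_1,\chi_2$ on $\R$ with compactly supported Fourier transforms, such that
$$
\chi_1\hbox{ is odd},\qquad\chi_1(1)=1,\qquad\hat\chi_2=0\hbox{ on }[-1,1],\qquad\chi_2''(0)=1.
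$$
For $0<a\le1$ and $L\ge1$ consider the symmetric data
\begin{equation}\label{jetdata}
\bar u_0=a\nabla^\perp\big(\chi_1(x_1/L)\chi_2(x_2)\big),\qquad\bar b_0=0.
\end{equation}
The usual local theory controls this jet for a time of order $1/a$ at best, whereas we need times much larger than $1/a^2$. We reach them with analytic norms of decreasing radius, a Cauchy--Kowalevski device which was applied to slowly varying flows in \cite{CGP}.

\begin{proposition}\label{jet}
Let $2\le q<\infty$. There are $\theta\in(0,1)$ and $C>0$, independent of $a$ and $L$, with the following property. Put $\ell=L^{1-1/q}$ and $T=\theta\ell/a$, and assume $\theta a\ell\ge1$. Then the solution $\bar U$ with data \eqref{jetdata} belongs to $C([0,T];H^k)$ for all $k$, and its ray with $x(0)=(L,0)$ and $\zeta(0)=(a,1)$ satisfies
$$
|\zeta(T)|\ge\tfrac12\theta a\ell,\qquad I\le C.
$$
\end{proposition}

\begin{proof}
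In this proof the implicit constants depend only on $q$, $\chi_1$ and $\chi_2$.

\emph{Step 1. Existence.} Let $w(\xi)=1+L|\xi_1|+|\xi_2|$, which is subadditive, and let $\rho(t)=2-t/T$. For $V$ defined on $[0,T]\times\R^2$ set
\begin{gather*}
V^\sharp(\xi)\df\sup_{0\le t\le T}we^{\rho(t)w}|\hat V(t,\xi)|+\frac1T\int_0^Tw^2e^{\rho(t)w}|\hat V(t,\xi)|\,dt,\\
\|V\|_Y\df\|V^\sharp\|_{L^1}+\|V^\sharp\|_{L^1_{\xi_1}L^q_{\xi_2}}+L^{-\frac12}\|V^\sharp\|_{L^2}.
\end{gather*}
Let $Y$ be the Banach space of divergence-free pairs with finite norm such that $\hat V(\cdot,\xi)$ is continuous for almost every $\xi$. It is contained in $C([0,T];H^k)$ for all $k$.

The symbol of $S$ has norm at most $1$, and $T^{-1}\int_\tau^Twe^{\rho(t)w}dt\le e^{\rho(\tau)w}$. Hence
\begin{equation}\label{sharp}
(S(\cdot)\bar U_0)^\sharp\le2we^{2w}|\hat{\bar u}_0|,\qquad
\Big(\int_0^tS(t-\tau)f(\tau)\,d\tau\Big)^\sharp\le2\int_0^Twe^{\rho(\tau)w}|\hat f(\tau)|\,d\tau.
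\end{equation}
We have $|\hat{\bar u}_0|=aL|\xi||\hat\chi_1(L\xi_1)\hat\chi_2(\xi_2)|$, and $w\lesssim1$ on the support of this function. So $\|S(\cdot)\bar U_0\|_Y\lesssim a$.

If $\dv v=0$, then \eqref{divfree} gives
$$
|\hat v(\xi')\cdot(\xi-\xi')|\le\nu(\xi')\,w(\xi')\,w(\xi-\xi')\,|\hat v(\xi')|,\qquad
\nu(\xi)\df\frac1{w(\xi)}\Big(\frac1L+\frac{|\xi_1|}{|\xi|}\Big).
$$
We combine this with $w(\xi)\le w(\xi')+w(\xi-\xi')$ and integrate in time the factor which carries $w^2$. The result is
\begin{equation}\label{prod}
\int_0^Twe^{\rho w}|\widehat{v\cdot\nabla z}|\,dt\lesssim T\,(\nu v^\sharp)*z^\sharp.
\end{equation}
Let $q'$ be the conjugate exponent of $q$. The norm of $|\xi_1|/|\xi|$ in $L^{q'}_{\xi_2}$ equals $C_q|\xi_1|^{1-1/q}$, and $|\xi_1|^{1-1/q}\le\ell^{-1}(1+L|\xi_1|)$. H\"older's inequality in $\xi_2$ therefore gives
\begin{equation}\label{gain}
\|\nu V^\sharp\|_{L^1}\lesssim\ell^{-1}\|V\|_Y.
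\end{equation}

Write the integral in \eqref{duhamel} as $\mathcal Q(U,U)$, with $\mathcal Q$ bilinear and with $\p$ applied to both components. By \eqref{sharp}--\eqref{gain} and Young's inequality,
$$
\|\mathcal Q(V,V')\|_Y\lesssim T\ell^{-1}\|V\|_Y\|V'\|_Y=\theta a^{-1}\|V\|_Y\|V'\|_Y.
$$
For small $\theta$, the contraction principle provides a solution on $[0,T]$ with
\begin{equation}\label{fixed}
\|\bar U\|_Y\lesssim a,\qquad\|\bar U-S(\cdot)\bar U_0\|_Y\lesssim\theta a.
\end{equation}

\emph{Step 2. Pointwise bounds.} As $\rho\ge1$, we have $|\hat{\bar U}|\le w^{-1}e^{-w}\bar U^\sharp$. Then \eqref{divfree}, \eqref{gain} and \eqref{fixed} imply, on $[0,T]\times\R^2$,
\begin{equation}\label{point}
|\bar U|\lesssim a,\qquad|\partial_1\bar u|\lesssim\frac aL,\qquad|(\bar u_2,\bar b_2)|\lesssim\frac a\ell,\qquad|\partial_1\bar u_2|\lesssim\frac a{L\ell}.
\end{equation}
On the support of $\hat{\bar u}_0$, Lemma \ref{symbol} gives $|S_{11}-1|\lesssim T/L^2\le\theta/(a\ell)\le\theta$. Together with \eqref{fixed}, this shows that $|\nabla(\bar u-\bar u_0)|\lesssim\theta a$. By \eqref{point}, the particle starting at $(L,0)$ satisfies $|x_1(t)/L-1|+|x_2(t)|\lesssim\theta$ for $t\le T$. Since $\partial_2\bar u_{0,1}=-a\chi_1(x_1/L)\chi_2''(x_2)$, we obtain
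\begin{equation}\label{shear}
\partial_2\bar u_1(t,x(t))=-a(1+O(\theta)).
\end{equation}

\emph{Step 3. The ray.} The equations for $\zeta$ are
$$
\dot\zeta_1=-\partial_1\bar u_1\,\zeta_1-\partial_1\bar u_2\,\zeta_2,\qquad
\dot\zeta_2=-\partial_2\bar u_1\,\zeta_1+\partial_1\bar u_1\,\zeta_2.
$$
Recall that $a^2T=\theta a\ell\ge1$. Regard $z_1=\zeta_1/a$ and $z_2=\zeta_2/(a^2T)$ as functions of $t/T\in[0,1]$. We have $aT/L\le\theta$ and $a^2T^2/(L\ell)\le\theta^2$, so \eqref{point} and \eqref{shear} give
$$
z_1'=O(\theta)z_1+O(\theta)z_2,\qquad z_2'=(1+O(\theta))z_1+O(\theta)z_2,
$$
with $z_1(0)=1$ and $0<z_2(0)\le1$. By Gronwall's lemma $|z|\lesssim1$, and then $z_1=1+O(\theta)$ and $z_2'=1+O(\theta)$. For small $\theta$ this means
$$
|\zeta_1(t)|\le2a,\qquad\zeta_2(t)\ge1+\tfrac12a^2t,\qquad0\le t\le T.
$$
The lower bound for $|\zeta(T)|$ follows. Finally $\bar B\cdot\zeta=(1+\bar b_1)\zeta_1+\bar b_2\zeta_2$, and \eqref{point} yields
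$$
I\lesssim\int_0^T\Big(\frac{a^2}{(1+a^2t)^2}+\frac{a^2}{\ell^2}\Big)dt\le1+\frac{\theta a}\ell\le2.
$$
This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

(i) Choose $q\ge2$ so large that $\beta\df\frac12-\sigma-\frac2q>0$, and take $a=L^{-\frac12-\sigma-\frac1q}$ in \eqref{jetdata}. Then $a\ell=L^\beta$, so Proposition \ref{jet} applies for large $L$. Bounding the $H^s$ norm by a norm of integer order, we find
$$
\|\bar u_0\|_{X^s_\sigma}+\|\bar u_0(\cdot+Le_1)\|_{X^s_\sigma}\lesssim aL^{\frac12+\sigma}=L^{-\frac1q}.
$$
The translated solution $\bar U(t,\cdot+Le_1)$ has a ray which starts at the origin and has gain $\mathcal G\gtrsim L^{(s-1)\beta}$. We apply Proposition \ref{wave} to this ray, with $\e/2$ in place of $\e$. For large $L$ the resulting data have norm at most $\e$, and $\|u(T)\|_{H^s}\ge M$.

To obtain symmetric data we use $\bar U$ itself. The ray now starts at $(L,0)$, and $\mathcal G\gtrsim L^{(s-1)\beta-\sigma}$. The condition $s(1-2\sigma)>1$ is equivalent to $(s-1)(\frac12-\sigma)>\sigma$. So the exponent is positive for large $q$, and we conclude as before.

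(ii) For $M\in\mathbb N$ let $\mathcal S_M$ be the set of data such that $\sup_{t<T^*}\|U(t)\|_{H^s}\le M$. For these data $T^*=\infty$ by Lemma \ref{local}. By Baire's theorem, it is enough to show that $\mathcal S_M$ is closed and has empty interior.

Let $U_0^n\in\mathcal S_M$ converge weakly in $H^s$ to $U_0$. The solutions $U^n$ are bounded in $L^\infty(\R_+;H^s)$, and $\partial_tU^n$ is bounded in $L^\infty(\R_+;L^2)$. A subsequence therefore converges in $C([0,T];L^2_{\rm loc})$ for every $T$. The limit solves \eqref{m} with data $U_0$ and is bounded by $M$ in $H^s$. By uniqueness, $U_0\in\mathcal S_M$. Thus $\mathcal S_M$ is weakly sequentially closed, and in particular closed.

Suppose that $\mathcal S_M$ contains a closed ball with center $U_0$ and radius $\e$. Part (i) with $\sigma=0$ provides symmetric data $V_0\notin\mathcal S_M$ with $\|V_0\|_{H^s}\le\e$. With $e_2=(0,1)$, we have $U_0+V_0(\cdot-ne_2)\in\mathcal S_M$ for all $n$. Translation invariance gives $U_0(\cdot+ne_2)+V_0\in\mathcal S_M$. This sequence converges weakly to $V_0$, a contradiction. Translations in $x_2$ preserve \eqref{sym}, so the argument applies to the symmetric subspace as well. \qed

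\end{document}
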